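\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\hc}{\mathrm{h.c.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[Gaps of the unitary almost Mathieu operator]{A Short Proof of the Dry Ten Martini Theorem\\ for the Unitary Almost Mathieu Operator}
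\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borgnia, Faust and Li on the gaps of the unitary almost Mathieu operator at irrational frequency: all gaps are open when both couplings are less than one, and exactly the gaps of odd winding number are open when a coupling equals one. The walk has the same spectral data as two explicit Jacobi matrices. In one of them, a single Schur complement opens all the required gaps at small coupling, in the interior and on the boundary at once. In the other, the height monotonicity of Borgnia and Faust keeps these gaps open. The even gaps close on the boundary because there the walk has frequency $2\alpha$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Ten Martini Problem of Kac and Simon \cite{Simon82} asks whether the almost Mathieu operator
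\begin{align}
 \psi\longmapsto\bigl(\psi_{n+1}+\psi_{n-1}+2\lambda\cos2\pi(\theta+n\alpha)\,\psi_n\bigr)_{n\in\Z},\qquad\lambda\ne0,\quad\alpha\notin\mathbb Q,
\end{align}
has Cantor spectrum. Avila and Jitomirskaya \cite{AJ} proved that it does. The dry version asks whether every value allowed by gap labelling belongs to an open gap. After partial results including \cite{CEY,Puig}, this was proved for noncritical coupling by Avila, You and Zhou \cite{AYZ}, and for every coupling by Borgnia and Faust \cite{BF}.

The unitary almost Mathieu operator (UAMO) is a quantum walk introduced by Cedzich, Fillman and Ong \cite{CFO}. Its dry problem was solved for Diophantine frequencies and unequal couplings by Cedzich and Li \cite{CL}, and in full by Borgnia, Faust and Li \cite{BFL}. This note gives a simpler proof of the theorem of \cite{BFL}.

Fix an irrational $\alpha$ and let $\theta\in\T=\R/\Z$. Write $\e(\theta)=e^{2\pi i\theta}$, $q=\e(\alpha)$ and $\lambda'=\sqrt{1-\lambda^2}$. On $\ell^2(\Z)$ let
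\begin{align}
 (U\psi)_n=\psi_{n-1},\qquad (V\psi)_n=\e(\theta+n\alpha)\psi_n,\qquad\text{so that}\quad VU=qUV.
\end{align}
A function $f$ on $\T$ also denotes multiplication by $f(\theta+n\alpha)$. For $0<\lambda_1,\lambda_2\le1$, the UAMO is the unitary operator
\begin{align}\label{eq:walk}
 W=SQ=\begin{pmatrix}\lambda_1U&-\lambda_1'\\ \lambda_1'&\lambda_1U^*\end{pmatrix}
 \begin{pmatrix}\lambda_2\cos2\pi\theta+i\lambda_2'&-\lambda_2\sin2\pi\theta\\ \lambda_2\sin2\pi\theta&\lambda_2\cos2\pi\theta-i\lambda_2'\end{pmatrix}
\end{align}
on $\ell^2(\Z)\oplus\ell^2(\Z)$. Its spectrum $\Sigma$ does not depend on $\theta$. Let $\nu$ be its density of states, a probability measure with support $\Sigma$, and put
\begin{align}
 \rho(t)=\nu\bigl(\{e^{iu}:0<u\le t\}\bigr),\qquad 0\le t\le2\pi.
\end{align}
Whenever the two-step Szeg\H{o} cocycle of $W$ is nonsingular, $\rho$ is its rotation number; see \cite{GJ,CL}. Modulo one, $\rho$ is constant on each gap of $\Sigma$, and we call this constant the \emph{label} of the gap. A value $\rho_*\in\R/\Z$ has \emph{winding number} $m\in\Z$ if
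\begin{align}\label{eq:labels}
 2\rho_*\equiv m\alpha\pmod1.
\end{align}
Each $m$ corresponds to two values. A value is \emph{open} if it is the label of a gap.

\begin{theorem}[Borgnia--Faust--Li \cite{BFL}]\label{thm:main}
Let $\alpha$ be irrational and $0<\lambda_1,\lambda_2\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda_1,\lambda_2<1$, both values with winding number $m$ are open for every $m\in\Z$.
\item If $\max\{\lambda_1,\lambda_2\}=1$, both values are open when $m$ is odd, and neither is open when $m$ is even.
\end{enumerate}
\end{theorem}

We keep the strategy of \cite{BF,BFL}: open a seed gap at small coupling, and show that the maximum of the Lyapunov exponent over the gap cannot decrease as the coupling grows. The critical points of the exponent had been used earlier to study gap persistence by Riedel \cite{Riedel}. The proof is simplified in three places.

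The main simplification is in the seeds. In \cite{BFL}, the interior seeds come from quantitative almost reducibility or, alternatively, from a cocycle normal form whose leading coefficient is shown to be nonzero by a $q$-series argument. The boundary seeds need a separate normal form. We pass instead to a dual operator that is \emph{tridiagonal}, with small hopping. Two resonant sites at distance $m$ are then joined by exactly one path of length $m$, so the leading coefficient is a product of hoppings. One sees at a glance that it vanishes only when a coupling equals one and $m$ is even. The reduction to two resonant sites is a classical device; for the almost Mathieu seeds, see \cite{HKS}.

Second, we prove the balance identity behind monotonicity by evaluating the quadrant sign of \cite{BFL} at the \emph{midpoints} of bonds. This removes the corner corrections and the compressed operators used there. Third, we read the half-period symmetry found in \cite{BFL} as a doubling of the frequency, so that the closing of even gaps follows from the gap labelling theorem.

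Apart from standard facts about the rotation algebra, we use two published results, both also used in \cite{BFL}: the Thouless formula, and the value of the Lyapunov exponent on $\Sigma$ from \cite{CFO}. They are stated in Theorem~\ref{thm:inputs}. No result of \cite{BF} or \cite{BFL} is assumed.

Section~\ref{sec:scalar} reduces $W$ to two Jacobi matrices. Section~\ref{sec:boundary} proves the parity restriction on the boundary, Section~\ref{sec:seeds} constructs the seeds, and Section~\ref{sec:height} proves monotonicity. Section~\ref{sec:proof} completes the proof.

\section{Scalar representations}\label{sec:scalar}

All our operators are bounded measurable families $B=(B_\theta)$ with $B_{\theta+\alpha}=U^*B_\theta U$. On these,
\begin{align}
 \tau(B)=\int_\T\langle\delta_0,B_\theta\delta_0\rangle\,d\theta
\end{align}
is a trace. For a $2\times2$ matrix of such operators, put $\Tr B=\tau(B_{11})+\tau(B_{22})$. The density of states (DOS) of a self-adjoint $B$ is the measure $f\mapsto\tau(f(B))$, and the \emph{label} of a gap of $B$ is the mass to its left. For the walk, $\int f\,d\nu=\frac12\Tr f(W)$.

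The rotation algebra $\mathcal A=C^*(U,V)$ is simple, and $\tau$ is faithful on it. Hence the spectrum of a normal element of $\mathcal A$ or $M_2(\mathcal A)$ is the support of its DOS, for every $\theta$. Multiplying $U$ and $V$ by unimodular constants defines a $\tau$-preserving automorphism of $\mathcal A$. We also use two elementary facts. Throughout, $\hc$ denotes the adjoint of the preceding term.

\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item\label{fact:label} \emph{Along a norm-continuous path of invertible self-adjoint operators, the trace of the negative spectral projection is constant.} Indeed, the projection is norm-continuous, and projections at distance less than one are unitarily equivalent.
\item\label{fact:gauge} \emph{If $Z=f+gU$ with $f,g\in C(\T)$, the DOS of $Z^*Z$ depends only on $|f|$ and $|g|$.} Indeed,
\begin{align}\label{eq:jacobi}
 Z^*Z=|f|^2+U^*|g|^2U+(\bar fgU+\hc)
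\end{align}
is a Jacobi matrix, and conjugation by a diagonal unitary removes the phases of its off-diagonal entries.
\end{enumerate}

Following \cite{BFL}, we use the parameters
\begin{align}
 a=\frac{\lambda_1}{1+\lambda_1'}\in(0,1],\qquad r=\frac{\lambda_2}{1+\lambda_2'}\in(0,1],\qquad M=(1+a^2)(1+r^2).
\end{align}
Thus $\lambda_1=2a/(1+a^2)$ and $\lambda_1'=(1-a^2)/(1+a^2)$, and likewise for $\lambda_2$ and $r$. Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Direct multiplication gives $SX=2\xi\xi^*-1$ and $XQ=2\eta\eta^*-1$, where
\begin{align}\label{eq:vectors}
 \xi=\frac1{\sqrt{1+a^2}}\begin{pmatrix}aU\\1\end{pmatrix},\qquad
 \eta=\frac1{\sqrt{2(1+r^2)}}\begin{pmatrix}1+irV^*\\ i+rV^*\end{pmatrix},\qquad\xi^*\xi=\eta^*\eta=1.
\end{align}
So $W$ is a product of two reflections. The next lemma is a form of the Szeg\H{o} mapping, in the spirit of Killip and Nenciu \cite[Appendix~B]{KN}.

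\begin{lemma}\label{lem:reflections}
Let $\eta$ be any continuous function from $\T$ to the unit sphere of $\C^2$. Put $Y=\eta^*\xi$ and $W_\eta=(2\xi\xi^*-1)(2\eta\eta^*-1)$. The DOS of $W_\eta$ is invariant under complex conjugation, and its image under $z\mapsto\re z$ is the DOS of $2Y^*Y-1$. In particular, it depends on $\eta$ only through $|\eta_1|$ and $|\eta_2|$.
\end{lemma}

\begin{proof}
Call the two reflections $R_1$ and $R_2$. Both have trace zero. The identity $R_1W_\eta R_1=W_\eta^*$ gives the conjugation symmetry, and shows that $C=\re W_\eta$ commutes with $\xi\xi^*=(1+R_1)/2$. It also gives
\begin{align}
 R_1W_\eta^{2k}=W_\eta^{-k}R_1W_\eta^k,\qquad R_1W_\eta^{2k+1}=W_\eta^{-k}R_2W_\eta^k\qquad(k\in\Z).
\end{align}
Hence $\Tr(R_1f(C))=0$ for every polynomial $f$. Since $R_1\xi=\xi$, we have $\xi^*C\xi=\xi^*R_2\xi=2Y^*Y-1$. Therefore
\begin{align}
 \tau\bigl(f(2Y^*Y-1)\bigr)=\Tr\bigl(\xi\xi^*f(C)\bigr)=\tfrac12\Tr f(C).
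\end{align}
The last assertion follows from \ref{fact:gauge}, because $Y$ is a constant multiple of $\bar\eta_2+a\bar\eta_1U$.
\end{proof}

Let $\mu$ be the image of $\nu$ under $z\mapsto M\re z$. By the conjugation symmetry, $\mu$ determines $\nu$, and $e^{it}\in\Sigma$ if and only if $M\cos t\in\operatorname{supp}\mu$.

\begin{lemma}\label{lem:scalar}
The measure $\mu$ is even and is unchanged when $a$ and $r$ are exchanged. It is the DOS of $Z^*Z-M$, where $Z=(1+rV)+a(1-rV)U$, and also of each of
\begin{align}
 H_r&=a\bigl[(V-r^2V^*)U+\hc\bigr]+r\bigl[(1-a^2q)V+\hc\bigr],\label{eq:H}\\
 \widehat H_r&=a(1-r^2)(V+V^*)+r\bigl[(1-aV)U(1+aV^*)+\hc\bigr].\label{eq:Hhat}
\end{align}
\end{lemma}

\begin{proof}
For the vectors \eqref{eq:vectors},
\begin{align}
 i\sqrt{2M}\,Y=(1+irV)+a(1-irV)\,iU.
\end{align}
The automorphism $(U,V)\mapsto(-iU,-iV)$ turns this into $Z$. By Lemma~\ref{lem:reflections}, $\mu$ is the DOS of $Z^*Z-M$.

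By \ref{fact:gauge} we may replace $Z$ by $Z_1=(1+rV)+a(V-r)U$. Formula \eqref{eq:jacobi} and $U^*VU=qV$ give $Z_1^*Z_1-M=H_r$. The automorphism $V\mapsto-V$ sends $H_r$ to $-H_r$, so $\mu$ is even.

The linear map $V^kU^j\mapsto V^jU^k$ reverses products, and preserves adjoints and $\tau$. It sends $Z=1+rV+aU-arVU$ to
\begin{align}
 \widehat Z=(1+aV)+r(1-aV)U,
\end{align}
which is $Z$ with $a$ and $r$ exchanged. So $Z^*Z$, $\widehat Z\widehat Z^*$ and $\widehat Z^*\widehat Z$ have the same moments. This proves the exchange symmetry, and expanding gives $\widehat Z\widehat Z^*-M=\widehat H_r$.
\end{proof}

Up to normalization, $H_r$ is the scalar operator found in \cite{BFL}. We use it for monotonicity and use $\widehat H_r$ for the seeds. By the exchange symmetry, which is Aubry duality, we assume from now on that
\begin{align}
 0<r\le a\le1.
\end{align}
Part (i) of Theorem~\ref{thm:main} is then the case $a<1$, and part (ii) is the case $a=1$.

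\section{Boundary couplings}\label{sec:boundary}

We use the gap labelling theorem in the following form \cite{PV,Rieffel}: every projection in a matrix algebra over the rotation algebra of irrational frequency $\beta$ has unnormalized trace in $\Z+\beta\Z$.

\begin{proposition}\label{prop:parity}
If $a=1$, the winding numbers of all open gaps have the same parity.
\end{proposition}

\begin{proof}
Put $b=\lambda_2\sin2\pi\theta$ and $p=\sqrt{1-b^2}$. By Lemma~\ref{lem:reflections}, replacing $\eta$ by $(|\eta_1|,|\eta_2|)$ changes neither $\nu$ nor its support $\Sigma$. The walk becomes
\begin{align}
 \begin{pmatrix}0&U\\U^*&0\end{pmatrix}\begin{pmatrix}b&p\\p&-b\end{pmatrix},
 \quad\text{which }\operatorname{diag}(1,V)\text{ conjugates to}\quad
 \begin{pmatrix}Up&-UbV\\ qU^*bV^*&qU^*p\end{pmatrix}.
\end{align}
The functions $p$, $bV$ and $bV^*$ are continuous and have period $\frac12$. So the last matrix has its entries in $C^*(U,V^2)$, the rotation algebra of frequency $2\alpha$. The same holds for its spectral projection onto an arc between two gaps. If these gaps have labels $\rho_1$ and $\rho_2$, the trace of the projection is $2(\rho_2-\rho_1)$ modulo integers. Thus $2(\rho_2-\rho_1)\in\Z+2\alpha\Z$, and the claim follows from \eqref{eq:labels} because $\alpha$ is irrational.
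\end{proof}

\section{Seed gaps}\label{sec:seeds}

\begin{proposition}\label{prop:seeds}
Fix $a\in(0,1]$ and an integer $m\ge1$, with $m$ odd if $a=1$. Let $s\in(0,1)$ be the fractional part of $m\alpha$. For all sufficiently small $r>0$, the operator $H_r$ has a gap with label $s$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scalar}, it suffices to treat $J=\widehat H_r/(a(1-r^2))$. This is the Jacobi matrix
\begin{align}
 J=v+\eps T,\qquad T=Uw+\hc,\qquad\eps=\frac r{a(1-r^2)},
\end{align}
where
\begin{align}
 v(\theta)=2\cos2\pi\theta,\qquad w(\theta)=\bigl(1-a\,\e(\theta+\alpha)\bigr)\bigl(1+a\,\e(-\theta)\bigr).
\end{align}
Constants below are independent of $\theta$ and $\eps$.

\smallskip\noindent\emph{Resonant pairs.}
Put $\theta_0=(1-s)/2$ and $E_0=v(\theta_0)$. Then $\theta_0+m\alpha\equiv-\theta_0$. So $v$ takes the value $E_0$ exactly at $\theta_0$ and $\theta_0+m\alpha$, with $v'(\theta_0)<0<v'(\theta_0+m\alpha)$, and the arc $\{v<E_0\}$ has length $s$. Moreover,
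\begin{align}\label{eq:nonzero}
 w(\theta_0+n\alpha)\ne0\qquad\text{for all }n\in\Z.
\end{align}
Indeed, a zero requires $a=1$ and $2(\theta_0+n'\alpha)\in\Z$ for $n'=n$ or $n'=n+1$. Since $2\theta_0\equiv-m\alpha$, this forces $m=2n'$, which we have excluded.

Choose a closed arc $I$ centered at $\theta_0$, and put $I'=I+m\alpha$. Take $I$ so short that the arcs $I+n\alpha$ with $-m\le n\le2m$ are disjoint, $v'$ has no zero on $I\cup I'$, and $w$ has no zero on $I+n\alpha$ for $0\le n<m$. Call a site $n$ \emph{resonant} if $\theta+n\alpha\in I\cup I'$. The resonant sites form pairs $\{n,n+m\}$, and distinct pairs are more than $m$ apart. Let $P$ be the projection onto the resonant sites, and let $P^\perp=1-P$.

\smallskip\noindent\emph{The Schur complement.}
Let $E$ be close to $E_0$ and put $D=v-E$. Then $|D|$ is bounded below outside $I\cup I'$, so $P^\perp DP^\perp$ has a bounded inverse $G$ on the range of $P^\perp$. For small $\eps$, the operator $A=P^\perp(J-E)P^\perp$ is invertible there as well. We extend both inverses by zero. With $K=\eps A^{-1}TP$, we have $K^2=0$ and
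\begin{align}\label{eq:schur}
 J-E=(1+K)^*(A+F)(1+K),\qquad F=P(J-E)P-\eps^2PTA^{-1}TP.
\end{align}
The Neumann series for $A^{-1}$ gives
\begin{align}
 F=F_m+O(\eps^{m+1}),\qquad F_m=PDP+\sum_{\ell=1}^m\eps^\ell\,PT(-GT)^{\ell-1}P.
\end{align}
The $\ell$th term is a sum over nearest-neighbor paths of length $\ell$ whose only resonant sites are their endpoints. Hence $F_m$ is a direct sum of $2\times2$ blocks, one for each pair. Only the straight path joins the two sites of a pair. So for $\theta\in I$, the block of the pair $\{0,m\}$ is
\begin{align}\label{eq:block}
 \begin{pmatrix}f_0&\bar\gamma\\ \gamma&f_m\end{pmatrix},\qquad
 f_n=v(\theta+n\alpha)-E+O(\eps^2),\qquad
 \gamma=\eps^m\,\frac{\prod_{n=0}^{m-1}w(\theta+n\alpha)}{\prod_{n=1}^{m-1}\bigl(E-v(\theta+n\alpha)\bigr)},
\end{align}
and the other blocks are its translates. Here $f_0$ and $f_m$ are real polynomials in $\eps$ whose coefficients are smooth in $(\theta,E)$. By the choice of $I$, we have $|\gamma|\asymp\eps^m$.

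\smallskip\noindent\emph{Choice of the energy.}
At $\eps=0$, the equations $f_0=f_m=0$ have the solution $(\theta_0,E_0)$, with Jacobian $v'(\theta_0+m\alpha)-v'(\theta_0)\ne0$. For small $\eps$ they therefore have a solution $(\theta_\eps,E_\eps)$, which tends to $(\theta_0,E_0)$. Fix $E=E_\eps$. On $I$, the derivatives $\partial_\theta f_0$ and $\partial_\theta f_m$ have opposite signs and are bounded away from zero. Thus $f_0f_m\le0$ and $|f_0|\asymp|f_m|\asymp|\theta-\theta_\eps|$.

With $d=|\theta-\theta_\eps|+\eps^m$, the block \eqref{eq:block} has determinant at most $-cd^2$ and norm at most $Cd$. It therefore has one positive and one negative eigenvalue, both of modulus at least $(c/C)\eps^m$. This dominates the error $F-F_m$, so $F$ is invertible on the range of $P$. By \eqref{eq:schur}, $E\notin\sigma(J)$.

\smallskip\noindent\emph{The label.}
In \eqref{eq:schur}, deform $K$ linearly to zero, and then $A+F$ linearly to $P^\perp DP^\perp+F_m$. The operators stay invertible, so by \ref{fact:label} we may compute the label from the last one. Each block contributes one negative direction, and the pairs have density $|I|$. The label is therefore
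\begin{align}
 \bigl|\{v<E_0\}\setminus(I\cup I')\bigr|+|I|=s,
\end{align}
because exactly half of $I$ and half of $I'$ lie in $\{v<E_0\}$.
\end{proof}

\section{Monotonicity of the height function}\label{sec:height}

Fix $a$. The \emph{height function} of $H_r$ is
\begin{align}
 h(r,E)=\tau\bigl(\log|E-H_r|\bigr)-\log a=\int\log|E-y|\,d\mu(y)-\log a.
\end{align}
It is upper semicontinuous in $(r,E)$, being the infimum over $\delta>0$ of the continuous functions $\tau(\log(|E-H_r|+\delta))-\log a$. Off the spectrum it is smooth. With $R=(E-H_r)^{-1}$,
\begin{align}\label{eq:derivatives}
 \partial_Eh=\tau(R),\qquad\partial_E^2h=-\tau(R^2)<0,\qquad\partial_rh=-\tau(R\,\partial_rH_r).
\end{align}

\subsection{The height on the spectrum}
Up to a diagonal gauge, $W$ is the extended CMV matrix whose Verblunsky coefficients alternate between $\lambda_2\sin2\pi(\theta+n\alpha)$ and $\lambda_1'$ \cite[Section~2.3]{CFO}. Let $L(z)\ge0$ be the Lyapunov exponent of its two-step Szeg\H{o} cocycle. This is also the exponent of the transfer matrices of $W$ \cite[Lemma~5.3]{CFLOZ}. Put $p(\theta)=(1-\lambda_2^2\sin^22\pi\theta)^{1/2}$, and note that $\log p$ is integrable even when $\lambda_2=1$.

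\begin{theorem}\label{thm:inputs}
Let $\alpha$ be irrational, $0<\lambda_1,\lambda_2\le1$ and $|z|=1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Thouless formula; \cite[Section~10.5]{OPUC}, \cite[Theorem~B.1]{FDG}.)}
\begin{align}\label{eq:thouless}
 L(z)=2\int\log|z-\zeta|\,d\nu(\zeta)-\int_\T\log\bigl(\lambda_1p(\theta)\bigr)\,d\theta.
\end{align}
\item \textup{(\cite[Corollary~2.10]{CFO}.)} If $z\in\Sigma$, then $L(z)=\max\{0,\log(r/a)\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:baseline}
For $0<r\le a\le1$, we have $h(r,\cdot)\ge0$ on $[-M,M]$ and $h(r,\cdot)=0$ on $\sigma(H_r)$. In particular, $\mu$ has no atoms.
\end{corollary}

\begin{proof}
Since $\lambda_1p(\theta)=(2a/M)\,|1+r^2\e(2\theta)|$, the last integral in \eqref{eq:thouless} is $\log(2a/M)$. On the unit circle, $|z-\zeta|\,|z-\bar\zeta|=2\,|\re z-\re\zeta|$. As $\nu$ is invariant under conjugation, \eqref{eq:thouless} reads $L(z)=h(r,M\re z)$. Now use $L\ge0$ and part (b). At an atom of $\mu$, the height would be $-\infty$.
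\end{proof}

\subsection{The derivative at a critical point}
The elements $e_x=e^{\pi i\alpha x_1x_2}U^{x_1}V^{x_2}$, $x\in\Z^2$, form an orthonormal basis for the inner product $\langle B,B'\rangle=\tau(B^*B')$ on $\mathcal A$. They satisfy
\begin{align}
 e_x^*=e_{-x},\qquad e_xe_y=e^{\pi i\alpha\,\omega(x,y)}e_{x+y},\qquad\omega(x,y)=x_2y_1-x_1y_2.
\end{align}
We identify $B=\sum B_xe_x$ with its coefficient sequence in $\ell^2(\Z^2)$. For $x\in\R^2$ put $\chi(x)=\sgn(x_1x_2)$, with $\sgn0=0$. Let $\X$ be the operator on $\ell^2(\Z^2)$ that multiplies $B_x$ by $\chi(x)$.

Write $H=H_r=\sum c_ye_y$. By \eqref{eq:H}, the coefficients at $\pm(1,1)$, $\pm(0,1)$ and $\pm(1,-1)$ are proportional to $1$, $r$ and $r^2$, respectively, and the others vanish. Hence
\begin{align}\label{eq:radial}
 r\,\partial_rH=H-\X H.
\end{align}

The next result is the monotonicity theorem of \cite{BFL}. We write it in the form obtained for the almost Mathieu operator in \cite{BF}, and the pairing of $R$ with $R^2$ at the end of the proof is taken from there.

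\begin{theorem}\label{thm:monotone}
If $E\in\R\setminus\sigma(H_r)$ and $\partial_Eh(r,E)=0$, then
\begin{align}
 r\,\partial_rh(r,E)=1-\frac{\langle R,\X R\rangle}{\langle R,R\rangle}\ge0.
\end{align}
\end{theorem}

\begin{proof}
Suppose that $B\in\mathcal A$ commutes with $H$. Taking the half-sum and half-difference of $BH$ and $HB$ gives
\begin{align}\label{eq:cossin}
 \sum_y\cos\bigl(\pi\alpha\,\omega(x,y)\bigr)c_yB_{x-y}=(HB)_x,\qquad
 \sum_y\sin\bigl(\pi\alpha\,\omega(x,y)\bigr)c_yB_{x-y}=0.
\end{align}
Weight each bond in the first sum by the value of $\chi$ at its midpoint. That is, define an operator $\Gamma$ on $\ell^2(\Z^2)$ by
\begin{align}
 (\Gamma B)_x=\sum_y\chi\bigl(x-\tfrac y2\bigr)\cos\bigl(\pi\alpha\,\omega(x,y)\bigr)c_yB_{x-y}.
\end{align}
Its $(x,x')$ entry is $\chi(\frac{x+x'}2)\cos(\pi\alpha\,\omega(x,x'))\,c_{x-x'}$, so $\Gamma$ is bounded and self-adjoint. We claim that
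\begin{align}\label{eq:balance}
 \Gamma B=\X(HB)+\tau\bigl((\X H)B\bigr)\,e_0\qquad\text{whenever }BH=HB.
\end{align}
Only $y\in\{-1,0,1\}^2$ contribute, and there are three cases.
\begin{itemize}
\item If $x_1x_2\ne0$, then $\chi(x-y/2)=\chi(x)$. The first identity in \eqref{eq:cossin} gives $(\Gamma B)_x=\chi(x)(HB)_x$.
\item If $x=(0,k)$ with $k\ne0$, then $\omega(x,y)=ky_1$ and $\chi(x-y/2)=-y_1\sgn k$. So
\begin{align}
 \chi\bigl(x-\tfrac y2\bigr)\cos\bigl(\pi\alpha\,\omega(x,y)\bigr)=-\sgn(k)\cot(\pi\alpha k)\,\sin\bigl(\pi\alpha\,\omega(x,y)\bigr),
\end{align}
where the cotangent is finite because $\alpha$ is irrational. The second identity in \eqref{eq:cossin} gives $(\Gamma B)_x=0$. For $x=(k,0)$ the same holds, with the opposite sign in the display.
\item If $x=0$, then $(\Gamma B)_0=\sum_y\chi(y)c_yB_{-y}=\tau((\X H)B)$.
\end{itemize}
This proves \eqref{eq:balance}.

Apply it to $B=R$ and $B=R^2$. Since $HR=ER-e_0$ and $\X e_0=0$, we get
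\begin{align}
 \Gamma R=E\,\X R+\kappa\,e_0,\qquad\Gamma(R^2)=E\,\X(R^2)-\X R+\kappa'e_0,
\end{align}
where $\kappa=\tau((\X H)R)$ and $\kappa'$ is a scalar. By hypothesis, $\langle e_0,R\rangle=\tau(R)=0$. The identity $\langle R^2,\Gamma R\rangle=\langle\Gamma(R^2),R\rangle$ therefore reduces to $\kappa\langle R,R\rangle=-\langle R,\X R\rangle$. Finally, $\tau(RH)=E\tau(R)-1=-1$, so \eqref{eq:derivatives} and \eqref{eq:radial} give $r\,\partial_rh=1+\kappa$. This is nonnegative because $\|\X\|\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $N_r(E)$ be the distribution function of the DOS of $H_r$. The following continuation argument is that of \cite{BF}.

\begin{proposition}\label{prop:persistence}
Let $0<r_0<r_1\le a\le1$ and $0<s<1$. If $H_{r_0}$ has a gap with label $s$, then so does $H_{r_1}$.
\end{proposition}

\begin{proof}
On a bounded gap, $h(r,\cdot)$ is strictly concave and nonnegative. It is upper semicontinuous and vanishes at the endpoints. So it attains a positive maximum inside the gap. Let $h_0$ be this maximum for the given gap of $H_{r_0}$, and put
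\begin{align}
 \mathcal K=\{(r,E):r_0\le r\le r_1,\ h(r,E)\ge h_0,\ N_r(E)=s\}.
\end{align}
The first two conditions define a closed set, on which $E\notin\sigma(H_r)$ by Corollary~\ref{cor:baseline}. On that set $N_r(E)$ is locally constant, by \ref{fact:label}. Thus $\mathcal K$ is closed. It is nonempty, and it is bounded because $0<s<1$.

Choose $(r_*,E_*)\in\mathcal K$ with $r_*$ maximal. We may assume that $E_*$ maximizes $h(r_*,\cdot)$ on its gap. Suppose that $r_*<r_1$. Since $\partial_E^2h<0$, the implicit function theorem gives a smooth curve $E(r)\notin\sigma(H_r)$ through $(r_*,E_*)$ on which $\partial_Eh=0$. Along this curve the label is $s$, and Theorem~\ref{thm:monotone} gives
\begin{align}
 \frac d{dr}h(r,E(r))=\partial_rh(r,E(r))\ge0.
\end{align}
So the curve stays in $\mathcal K$ for some $r>r_*$, a contradiction. Hence $r_*=r_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
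Recall that $0<r\le a\le1$.

\smallskip\noindent\emph{Nonzero winding.}
Let $m\ge1$, with $m$ odd if $a=1$, and let $s$ be the fractional part of $m\alpha$. By Propositions~\ref{prop:seeds} and~\ref{prop:persistence}, $H_r$ has a gap with label $s$. Since $\mu$ is even, it also has a gap with label $1-s$.

Suppose that $E=M\cos t$ lies in one of these gaps, with $0<t<\pi$. Then $e^{\pm it}\notin\Sigma$. As $\nu$ is invariant under conjugation and has no atoms,
\begin{align}
 \rho(t)=\frac{1-N_r(E)}2,\qquad\rho(2\pi-t)=\frac{1+N_r(E)}2.
\end{align}
We obtain gaps of $\Sigma$ with the four labels $\frac s2$, $\frac{1+s}2$, $\frac{1-s}2$ and $\frac{2-s}2$. These are the two values with winding number $m$ and the two with winding number $-m$.

\smallskip\noindent\emph{Zero winding for $a<1$.}
Here $r<1$, so the operator $Z$ of Lemma~\ref{lem:scalar} factors as
\begin{align}
 Z=(1+rV)(1+a\varphi U),\qquad\varphi=\frac{1-rV}{1+rV}.
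\end{align}
The continuous function $\log|\varphi|$ has mean zero. By unique ergodicity, the weighted shift $\varphi U$ has spectral radius one, so $Z$ is invertible. Thus $-M\notin\operatorname{supp}\mu$, and by evenness $M\notin\operatorname{supp}\mu$. Hence $1$ and $-1$ lie in gaps of $\Sigma$. Their labels are $0$ and $\frac12$, by the conjugation symmetry. This completes the proof of (i).

\smallskip\noindent\emph{Even winding for $a=1$.}
We have shown that all odd winding numbers are open. By Proposition~\ref{prop:parity}, no value with even winding number is open. This proves (ii).
\end{proof}

\end{document}
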